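# Polylog-time Prediction Markets for Options

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct automated market makers that trade calls, puts and all other piecewise-linear securities on a numerical outcome, with strikes and quantities chosen by the traders. Every operation is deterministic and takes worst-case time polylogarithmic in the number of outcomes, the volume of trade and the inverse accuracy. Comparable running times were known for interval securities, and Dudík, Wang, Pennock and Rothschild asked whether they extend to options. Our first design implements the logarithmic market scoring rule (LMSR) for options. The second implements LMSR for piecewise-polynomial securities of any fixed degree, at the price of a factor $2^{O(\sqrt{\log n})}$ when $n$ breakpoints have been traded. The third gives the same guarantees for the logarithmic-utility and power-utility market makers, whose worst-case loss is a constant. We also prove that rounding is unavoidable: in exact real arithmetic, LMSR for call options needs time linear in $n$.

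## 1 Introduction

Suppose that an exchange lists options on the level of a stock index at one expiration date, and lets every trader name her own strike. A call with strike $\alpha$ pays $\max\{x-\alpha,0\}$ when the index settles at $x$. With so many contracts, a trader will seldom find a counterparty, so the exchange runs an *automated market maker*. The market maker should quote every strike, admit no arbitrage, risk a bounded amount, and respond quickly however many strikes have been traded.

The first three requirements are well understood. Hanson's *logarithmic market scoring rule* (LMSR) [9] and the utility-based market makers of Chen and Pennock [5] meet them for arbitrary payoffs, and Amini et al. [3] have priced options with a related mechanism. The obstacle is time. A trade at one strike changes the prices at the others, and a direct implementation of LMSR sums one term for each of the $n$ gaps between traded strikes.

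Dudík et al. [7] removed this obstacle for *interval securities*, which pay 0 or 1. They gave a logarithmic-time LMSR and a second efficient design with constant loss. They then asked about higher-dimensional outcomes, and about other payoffs, call options in particular. Hossain et al. [10] addressed the first question by relating markets for 0–1 securities to range searching. Papireddygari et al. [14] treated the logarithmic-utility market maker for intervals, with a randomized algorithm that uses about $\varepsilon^{-2}$ samples for relative accuracy $\varepsilon$. To our knowledge, the second question has remained open, and no LMSR for options with time sublinear in $n$ was known.

An interval trade multiplies the LMSR weights of all affected outcomes by the same factor, so one number summarizes a whole range. An option trade multiplies the weight of $x$ by $e^{tx}$, so the summary must describe the Laplace transform of the weights. Expanding this transform around the current state is not enough, because one large trade can move nearly all the probability to outcomes whose weight was negligible. In fact, we prove that exact LMSR for options requires linear time (Theorem 2).

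We show that the problem is nevertheless tractable to any number of digits. Let $B$ be the number of bits used for outcomes, quantities and answers, so that the accuracy is $2^{-B}$. We obtain the following deterministic worst-case bounds per breakpoint of the traded security.

| Securities | LMSR | Constant-loss market maker |
|---|---|---|
| Options and all piecewise-linear payoffs | $\tilde O(B\log n)$ to quote, $\tilde O(B^3\log n)$ to buy (Theorem 1) | $B^{O(1)}$ (Theorem 4) |
| Piecewise polynomials of fixed degree | $2^{O(\sqrt{\log n})}B^{O(1)}$ (Theorem 3) | $2^{O(\sqrt{\log n})}B^{O(1)}$ (Theorem 4) |

The last column is new even for interval securities under logarithmic utility, where it replaces the $\varepsilon^{-2}$ of [14] by a power of $\log(1/\varepsilon)$. The last row also yields a subpolynomial-time LMSR for piecewise-smooth payoffs, and a subpolynomial-time data structure for exact range maxima when polynomials are added to ranges.

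Our starting point is the dynamic convex hull of Overmars and van Leeuwen [13], in which each tree node stores the common tangent, or *bridge*, of its two children. That method finds extrema under piecewise-linear updates (see also [16]). We need a sum of exponentials, so we replace the bridge by a short table that covers all the slopes at which both children matter. For degree $d$, we use bridges among $d+1$ pieces at once, and show that a query needs to enter only $d$ children of a node, however many children it has.

Separating pieces before approximating them is an idea from the fast multipole method [8]. The exponential sums in our third design are standard [4]. Related problems on a *fixed* point set include semialgebraic range emptiness [15] and low-dimensional softmax attention [11]. In our problem, a single trade can move all the points.

## 2 Formal Setting

### 2.1 Cost-Function-Based Market Making

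After capping and rescaling, the outcome lies in $\Omega=\{j/N:0\le j<N\}$, where $N=2^K$. A *block* is a nonempty set of consecutive outcomes. The market state is the function $\theta:\Omega\to\mathbb R$ that gives the total payout owed in each outcome. Initially $\theta=0$.

A market maker with cost function $C$ supports three operations on a payoff $\phi:\Omega\to\mathbb R$, into which we absorb the quantity traded:

- $\mathbf{cost}(\phi)$ returns $C(\theta+\phi)-C(\theta)$;
- $\mathbf{price}(\phi)$ returns the derivative of $C$ at $\theta$ in the direction $\phi$;
- $\mathbf{buy}(\phi)$ replaces $\theta$ by $\theta+\phi$.

Its worst-case loss is $\sup_{\theta,x}[\theta(x)-C(\theta)+C(0)]$. It is arbitrage-free if, in every state, prices are expectations under a distribution on $\Omega$ [1].

### 2.2 LMSR and Utility-Based Market Makers

LMSR with liquidity $b>0$ has the cost function
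$$C(\theta)=b\log\sum_{x\in\Omega}e^{\theta(x)/b}.$$
Its price distribution is proportional to $e^{\theta(x)/b}$, and its loss is at most $b\log N$.

Now fix a rational $\gamma\ge1$. Let $u(w)=\log w$ if $\gamma=1$, and $u(w)=-w^{1-\gamma}$ otherwise. The *utility-based market maker* [5] with budget $b$ defines $C(\theta)$ as the unique number above $\max\theta$ with
$$\frac1N\sum_{x\in\Omega}u\bigl(C(\theta)-\theta(x)\bigr)=u(b).\tag{1}$$
Its price distribution is proportional to $(C(\theta)-\theta(x))^{-\gamma}$. Since $C(0)=b$ and $C(\theta)>\max\theta$, its loss is at most $b$ for every $N$. The case $\gamma=1$ is also known as the constant-product market maker.

### 2.3 Spline Securities over $[0,1)$

A *spline* of degree $d$ with $m$ *knots* $\alpha_1,\dots,\alpha_m\in\Omega$ is a payoff
$$\phi(x)=\sum_{i=1}^m\pi_i(x)\,1\{x\ge\alpha_i\},$$
where the $\pi_i$ are polynomials of degree at most $d$. Continuity is not required. We fix $d\ge1$ throughout, and hidden constants may depend on $d$ and $\gamma$.

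**Example 1.** A call is $(x-\alpha)1\{x\ge\alpha\}$. Puts, interval securities, butterflies and condors are also splines of degree one, with at most four knots. Squared deviations from a target and squared calls have degree two.

A *$B$-bit number* is a multiple of $2^{-B}$ with absolute value at most $2^B$. A market has *precision* $B\ge\max\{K,2\}$ if:

- $b$ and all coefficients are $B$-bit numbers;
- each query, and all executed trades together, contain at most $2^B$ knots;
- every answer must be correct to within $2^{-B}$.

We let $n\ge2$ bound the number of distinct knots in the executed trades, including the current trade and the knot $0$. Time counts arithmetic operations, including $\exp$ and $\log$, on numbers of $B^{O(1)}$ bits. In Section 3, $\tilde O(B)$ bits suffice, where $\tilde O$ hides powers of $\log B$.

The market maker can charge the computed cost plus $2^{-B}$. It then never charges less than the exact cost, so the loss bound and the absence of arbitrage hold exactly.

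All our designs rest on one data structure.

**Definition 1 (Log-sum structure).** A *log-sum structure* of precision $B$ maintains a function $f:\Omega\to\mathbb R$, initially zero. For polynomials $\pi,p$ of degree at most $d$ with $B$-bit coefficients, it supports:

- $\mathbf{add}(\alpha,\pi)$, called at most $2^B$ times, which adds $\pi(x)1\{x\ge\alpha\}$ to $f$;
- $\mathbf{sum}(W,p)$, which returns $\log\sum_{x\in W}e^{f(x)+p(x)}$ to within $2^{-B}$ for a block $W$.

**Lemma 1.** *An LMSR operation on a spline with $m$ knots reduces to $O(m)$ operations of a log-sum structure of precision $O(B)$. The operations $\mathbf{price}$ and $\mathbf{cost}$ use only $\mathbf{sum}$.*

Proofs not given in the main text are in Appendix A.

## 3 A Polylog-time LMSR Market Maker for Options

We first set up a tree and an interpolation rule that serve for every degree. We then specialize to $d=1$.

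### 3.1 A Knot Tree for $[0,1)$

Let $\pi_\alpha$ be the sum of the polynomials added at the knot $\alpha$.

**Definition 2 (Knot tree).** A *knot tree* is a search tree whose leaves are the blocks that begin at a knot and end just before the next knot, or at the end of $\Omega$. A node $z$ has a block $I_z$, the union of its leaves, and stores the polynomial $\sigma_z=\sum_{\alpha\in I_z}\pi_\alpha$. We define
$$f_z(x)=\sum_{\alpha\in I_z,\ \alpha\le x}\pi_\alpha(x),\qquad F_z(p)=\log\sum_{x\in I_z}e^{f_z(x)+p(x)}.$$

The function $F_z$ depends only on the subtree of $z$, and $f_{\mathit{root}}=f$. If $\sigma_{<y}$ is the sum of $\sigma_{y'}$ over the siblings $y'$ to the left of $y$, then
$$F_z(p)=\log\sum_{y\text{ child of }z}e^{F_y(p+\sigma_{<y})}.\tag{2}$$

Suppose that the tree has height $H$ and at most $k$ children per node. A block $W\subseteq I_z$ is a disjoint union of $O(kH)$ node blocks and at most two parts of leaves. By accumulating the offsets $\sigma_{<y}$ along two search paths, we reduce the *range sum* $\log\sum_{x\in W}e^{f_z(x)+p(x)}$ to evaluations of these pieces. Combining the pieces does not amplify errors, because log-sum-exp is 1-Lipschitz in the maximum norm. It therefore suffices to evaluate each $F_z$, and sums over parts of leaves.

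Nodes will store tables from which $F_z$ can be interpolated. Let $M$ be a positive integer and put $\tau=2^{-M}$.

**Lemma 2 (Interpolation).** *There is a constant $c_1\ge8$, depending only on $d$, such that the following holds with $A=c_1M^d$. Let $Z(t)=\sum_xe^{g(x)+t\cdot y(x)}$ be a finite sum, with $g(x)\in\mathbb R$ and $y(x)\in\mathbb R^d$. Fix $t\in\mathbb R^d$ and suppose that*
$$|\log Z(t')-\log Z(t)|\le4d\qquad\text{whenever }\|t'-t\|_\infty\le4M.$$
*Let $\bar t$ be the coordinatewise rounding of $t$, and let $\tau\le\delta\le1/A$. Given $\log Z$ to within $\delta$ on $\bar t+\{-M,\dots,M\}^d$, we can compute $\log Z(t)$ to within $A\delta/8$ in time $O(M^d)$.*

We maintain the following property.

- *Accuracy invariant:* a node of height $h$ evaluates $F_z(p)$ to within $A^h\tau$ for every $p$.

Our trees have height at most $2B$. We take $M=\lceil c_0B\log B\rceil$. Since $A^{2B+2}=2^{O(B\log M)}$, a sufficiently large constant $c_0$ gives $M\ge B$ and
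$$A^{2B+2}\tau\le2^{-(d+3)B}.\tag{3}$$
Every log-sum-exp is computed to within $\tau$. A table at height $h$ will thus be filled with error at most $\delta=2A^{h-1}\tau$. By (3), Lemma 2 applies and interpolates the table with error at most $A^h\tau/4$. Also by (3), the invariant gives the accuracy required in Definition 1.

### 3.2 Price and Cost Queries

Let $d=1$, and let the knot tree be an AVL tree [2]. A sum over all or part of a leaf is a geometric series, which we evaluate in constant time.

Consider an inner node $z$ with children $l$ and $r$, and let $\beta=\min I_r$. Write the query as $p(x)=p(\beta)+t(x-\beta)$. By (2), $F_z(p)=p(\beta)+G(t)$, where
$$G=\log(e^{G_l}+e^{G_r}),\qquad G_l(t)=F_l\bigl(t(x-\beta)\bigr),\qquad G_r(t)=F_r\bigl(\sigma_l+t(x-\beta)\bigr).$$
The functions $G_l$ and $G_r$ are convex, and their derivatives are weighted averages of $x-\beta$ over $I_l$ and $I_r$. Hence $G_l$ is decreasing, $G_r$ is nondecreasing, and $D=G_r-G_l$ satisfies
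$$1/N\le D'(t)\le1.\tag{4}$$

When $|D(t)|\ge M$, one child is negligible. The remaining slopes form an interval that can be exponentially long. However, it splits into few pieces on which $G$ is nearly constant.

**Lemma 3 (Transition zone).** *Using $O(MK)$ evaluations of $G_l$ and $G_r$, each with error at most $1/8$, we can find $t_0<\dots<t_s$ with $s=O(M)$ such that:*

1. *$D(t_0)\le-M$ and $D(t_s)\ge M$;*
2. *for $i<s$ and $w_i=t_{i+1}-t_i$, the function $G$ varies by at most $3/2$ on $[t_i-2w_i,t_i+2w_i]$.*

*The $t_i$ are multiples of $1/4$ of magnitude $2^{O(B)}$.*

The node $z$ stores the $t_i$ and the $O(M^2)$ values
$$G\Bigl(t_i+\frac{j\,w_i}{4M}\Bigr),\qquad 0\le i<s,\quad -M\le j\le5M.\tag{5}$$

> **Algorithm 1.** Evaluate $F_z(p)$ at an inner node, for $p(x)=p(\beta)+t(x-\beta)$.
>
> 1. If $t<t_0$, evaluate $G_l(t)$ recursively and return $p(\beta)+G_l(t)$.
> 2. If $t>t_s$, evaluate $G_r(t)$ recursively and return $p(\beta)+G_r(t)$.
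> 3. Otherwise find $i$ with $t\in[t_i,t_{i+1}]$, interpolate $G(t)$ from (5), and return $p(\beta)+G(t)$.

In steps 1 and 2, ignoring a child causes an error of at most $\log(1+e^{-M})\le\tau$. In step 3, measure slopes from $t_i$ in units of $w_i/(4M)$. The points within $4M$ units of $t$ lie in $[t_i-w_i,t_i+2w_i]$, so Lemma 3 supplies the hypothesis of Lemma 2. The accuracy invariant holds in all three cases.

The algorithm follows one path and interpolates at most once, so it takes time $O(H+M)=O(M)$. A $\mathbf{sum}$ query therefore takes time $O(M\log n)$.

### 3.3 Buy Transactions

To execute $\mathbf{add}(\alpha,\pi)$, we split a leaf if $\alpha$ is a new knot, update $\pi_\alpha$, and rebalance. Only $O(\log n)$ nodes have changed subtrees. All other tables remain valid, including those to the right of $\alpha$, because the trade reaches those nodes only through the offsets in (2).

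We rebuild the changed nodes from the bottom up. Lemma 3 and the table (5) require $O(M^2)$ evaluations of the children, so each node takes time $O(M^3)$. Since each table is recomputed from the current children, errors do not accumulate from trade to trade. Together with Lemma 1, this proves our first result.

**Theorem 1.** *For $d=1$, a deterministic log-sum structure supports $\mathbf{sum}$ in worst-case time $\tilde O(B\log n)$ and $\mathbf{add}$ in worst-case time $\tilde O(B^3\log n)$. Hence, for piecewise-linear securities with $m$ knots, LMSR supports $\mathbf{price}$ and $\mathbf{cost}$ in time $\tilde O(mB\log n)$, and $\mathbf{buy}$ in time $\tilde O(mB^3\log n)$.*

*Remarks.* The bounds also hold for the continuous LMSR, in which the sum over $\Omega$ becomes an integral over $[0,1)$. Indeed, $\theta/b$ and $\phi$ are $2^{O(B)}$-Lipschitz between knots, so a finer grid with $O(B)$ bits reproduces costs and prices to the required accuracy.

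The interval market of [7] is exact if real arithmetic takes unit time. No fast market for options has this property.

**Theorem 2.** *Let $n<N$. Consider a deterministic exact implementation of LMSR that accepts real quantities, stores finitely many reals, and computes with comparisons, $+,-,\times,\div,\exp$ and $\log$. There are $n$ purchases of calls after which some $\mathbf{cost}$ query for a call takes at least $n/2$ operations, however much time the purchases are allowed.*

## 4 An LMSR Market Maker for Splines

For $d\ge2$, a query polynomial can favor several distant regions at once, so we can no longer follow a single path. We instead bound the branching by $d$ and make the tree shallow.

### 4.1 A Multiway Knot Tree for $[0,1)$

All leaves now have the same depth. An inner node of height $h$ has between $2^h$ and $2^{h+1}$ children, except that the root may have as few as two. A tree of height $H$ has at least $2^{H(H-1)/2}$ leaves. Therefore
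$$H=O(\sqrt{\log n}),\qquad k\le2^{H+1}=2^{O(\sqrt{\log n})}.\tag{6}$$

**Lemma 4 (Leaves).** *Let $W$ be a block, and let $p$ have degree at most $d$ and rational coefficients of $B^{O(1)}$ bits. Then $\log\sum_{x\in W}e^{p(x)}$ can be computed to within $\tau$ in time $B^{O(1)}$.*

Write $[c_W-w_W,\,c_W+w_W]$ for the convex hull of a block $W$, and put $\eta=1/(16d)$. Two disjoint blocks $W,W'$ are *separated* if $\max\{w_W,w_{W'}\}\le\eta\,|c_W-c_{W'}|$.

At an inner node $z$, we cut the block $J$ of each child into *cells*. To do so, we halve it repeatedly, and stop at $W$ as soon as
$$w_W\le\eta\,\min\{c_W-\min J,\ \max J-c_W\}.$$
Singletons satisfy this condition, so there are at most $K$ rounds. The blocks in one round are disjoint, and their sizes differ by at most one. Those that are halved again lie within $O(1/\eta)$ block lengths of an end of $J$, so there are $O(1)$ of them. Thus each child has $O(K)$ cells. By the stopping rule, cells of different children are separated.

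Fix cells $W_0,\dots,W_d$ from $d+1$ different children, with centers $c_0',\dots,c_d'$, and define
$$\Phi_i(p)=\log\sum_{x\in W_i}e^{f_z(x)+p(x)},\qquad a_i=\prod_{l\ne i}|c_i'-c_l'|,\qquad \|r\|=\max_i\frac{|r(c_i')|}{a_i}.$$
Note that $N^{-d}\le a_i\le1$. The weights $a_i$ make the next estimate hold however the cells are clustered.

**Lemma 5.** *If $r$ has degree at most $d$ and $x$ lies in the convex hull of $W_j$, then $|r(x)-r(c_j')|\le a_j\|r\|/4$.*

**Definition 3 (Bridge).** A *bridge* of $W_0,\dots,W_d$ is a polynomial $q$ of degree at most $d$ with $|\Phi_i(q)|\le1$ for all $i$.

A bridge gives the $d+1$ cells nearly equal weight. Lemma 5 implies that a simple iteration finds one.

**Lemma 6 (Finding a bridge).** *A bridge with rational coefficients of $B^{O(1)}$ bits can be computed from $O(B)$ evaluations of the $\Phi_i$, each with error at most $N^{-d}/4$.*

The next lemma is the main step. Under any query, some cell of the tuple either is negligible or has nearly the shape that it has under the bridge.

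**Lemma 7 (Elimination).** *Let $q$ be a bridge, let $p$ have degree at most $d$, and put $r=p-q$. In constant time we can find an index $j$ and identify one of the following statements as true:*

- *(a) $\Phi_j(p)\le F_z(p)+2-3M$;*
- *(b) $|r(x)-r(c_j')|\le M$ on the convex hull of $W_j$.*

In case (b), a table suffices. Put $y=(x-c_j')/w_{W_j}\in[-1,1]$ and write
$$r=r(c_j')+\sum_{l=1}^d t_l\,y^l/M.$$
For a singleton cell, take $y=0$ and $t=0$. All norms on polynomials of degree at most $d$ are equivalent, so (b) gives $|t_l|=O(M^2)$. Moreover, changing each $t_l$ by at most $4M$ changes the exponent by at most $4d$. Lemma 2 therefore recovers $\Phi_j(p)-r(c_j')$ from the values
$$\Phi_j\Bigl(q+\sum_{l=1}^d g_l\,y^l/M\Bigr),\qquad g\in\mathbb Z^d,\quad\|g\|_\infty=O(M^2).\tag{7}$$

For *every* tuple of $d+1$ cells from different children, the node $z$ stores a bridge and the $d+1$ tables (7).

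### 4.2 Price and Cost Queries

> **Algorithm 2.** Evaluate $F_z(p)$ at an inner node.
>
> 1. Mark every cell as live.
> 2. While more than $d$ children have live cells, choose $d+1$ live cells from different children and apply Lemma 7. In case (a), record weight $0$ for $W_j$. In case (b), record the weight $e^{\Phi_j(p)}$ interpolated from (7). Then mark $W_j$ as no longer live.
> 3. For each child $y$ that still has a live cell, discard the records of its cells and evaluate its whole weight $e^{F_y(p+\sigma_{<y})}$ recursively.
> 4. Return the logarithm of the total weight.

Nonzero weights are represented by their logarithms. Every outcome of $I_z$ belongs to exactly one retained record or one recursive call. There are at most $N$ cells, so those dropped in case (a) carry at most a fraction $Ne^{2-3M}\le\tau$ of the true total. At height $h$, every other term has logarithmic error at most $A^h\tau/4$. The output error is at most $A^h\tau/4+3\tau\le A^h\tau$, which proves the accuracy invariant.

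The work at one node is $(kB)^{O(1)}$, and there are at most $d$ recursive calls. These calls only add stored offsets to $p$, so coefficients keep $B^{O(1)}$ bits. By (6), an evaluation takes time
$$(H+1)\,d^H(kB)^{O(1)}=2^{O(\sqrt{\log n})}B^{O(1)}.$$
A range sum satisfies a bound of the same form.

### 4.3 Buy Transactions

To execute $\mathbf{add}$, we update or split a leaf. Whenever a node of height $h$ acquires $2^{h+1}+1$ children, we split it into nodes with $2^h$ and $2^h+1$ children, and create a new root if needed. This changes $O(H+1)$ nodes, which we rebuild from the bottom up.

A node has $O((kK)^{d+1})$ tuples of cells. By Lemma 6 and (7), each tuple requires $B^{O(1)}$ evaluations of the $\Phi_i$. Each evaluation is a range sum inside one child, whose tables are already up to date, and (3) gives the accuracy needed in Lemma 6. Using (6) again, we obtain the following.

**Theorem 3.** *For every fixed $d$, a deterministic log-sum structure supports both operations in worst-case time $2^{O(\sqrt{\log n})}B^{O(1)}$. Hence LMSR supports $\mathbf{price}$, $\mathbf{cost}$ and $\mathbf{buy}$ for splines of degree $d$ with $m$ knots in time $m\,2^{O(\sqrt{\log n})}B^{O(1)}$.*

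*Remarks.* Write $T_1=B^{O(1)}$, and $T_d=2^{O(\sqrt{\log n})}B^{O(1)}$ for $d\ge2$. The values of $f+p$ on $\Omega$ are multiples of $\Delta=2^{-(d+1)B}$, and for $\lambda>0$,
$$0\le\lambda^{-1}\log\sum_{x\in W}e^{\lambda(f(x)+p(x))}-\max_W(f+p)\le K/\lambda.$$
If we maintain $\lambda f$ for $\lambda=2^{B+2}/\Delta$, rounding to the nearest multiple of $\Delta$ gives the maximum exactly.

**Corollary 1.** *The operation $\mathbf{add}$ and exact queries for $\max_W(f+p)$ can be supported in worst-case time $T_d$.*

Because the exponent of $n$ in Theorem 3 tends to zero for every degree, we can also go beyond polynomials.

**Corollary 2.** *Fix a family of payoffs, each with $O(1)$ infinitely differentiable pieces whose endpoints lie in $\Omega\cup\{1\}$. Suppose that, for each $j\ge0$, the $j$th derivatives are bounded by a constant depending only on $j$, and can be evaluated in time polynomial in $B$ and the number of bits requested. For every $\xi>0$, LMSR can handle $2^B$ trades in $B$-bit quantities of these payoffs, with accuracy $2^{-B}$, in worst-case time $O(2^{\xi B})$ per operation.*

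When $B=O(K)$, this can be made smaller than any prescribed power of $N$.

## 5 A Constant-loss Market Maker

The loss bound of LMSR grows with the precision of the outcome. The utility-based market maker avoids this, but its cost function (1) is implicit and has no recursion like (2). We reduce it to a small number of LMSRs by a standard approximation [4].

**Lemma 8.** *Fix a rational $s>0$. For every integer $R\ge1$, there are $O(R^2)$ efficiently computable pairs $\nu_j,\lambda_j\in[2^{-O(R)},2^{O(R)}]$ such that*
$$\Bigl|\sum_j\nu_je^{-\lambda_jw}-w^{-s}\Bigr|\le2^{-R}w^{-s}\qquad\text{for all }w\in[2^{-R},2^R].$$

Taking $w=C(\theta)-\theta(x)$ and $s=\gamma$ expresses the price distribution as a mixture of LMSR distributions with liquidities $1/\lambda_j$. All of them have the same state $\theta$. We therefore keep one log-sum structure for each $\lambda_j\theta$ and solve (1) by bisection.

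One difficulty remains. For logarithmic utility, the gap $C(\theta)-\max\theta$ can be doubly exponentially small in $K$, and so lie outside the range of Lemma 8. We compute $\max\theta$ exactly by Corollary 1, and show in Appendix A.8 that an additive approximation of the gap determines all prices.

**Theorem 4.** *Fix $d\ge1$ and a rational $\gamma\ge1$. The utility-based market maker supports $\mathbf{price}$, $\mathbf{cost}$ and $\mathbf{buy}$ for splines of degree $d$ with $m$ knots in deterministic worst-case time $mT_d$. In particular, options at all strikes can be traded in time $B^{O(1)}$, without arbitrage, and with worst-case loss at most $b$ regardless of $K$ and $B$.*

## 6 Discussion

For options, the two guarantees that Dudík et al. [7] obtained for intervals are both available in polylogarithmic time: a designer can run LMSR, or can have a loss bound independent of precision. Neither choice restricts the strikes, and the time grows only polylogarithmically with the size of a trade. Log-sum structures also apply outside markets. Binary search on prefix sums samples approximately from the distribution proportional to $e^f$. This extends the efficient exponential-weights forecaster of Cohen-Addad and Kanade [6] from piecewise-constant to piecewise-polynomial rewards.

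Our results are asymptotic, and we have not implemented the designs. The tables of Section 4, in particular, are large. We also fix $B$ when the market opens, so increasing it requires a rebuild.

The main remaining question is whether degree two admits polylogarithmic time. The factor $2^{O(\sqrt{\log n})}$ comes from balancing the $d^H$ branches of a query against the cost of storing a bridge for every tuple. We do not know how to avoid it even for the range maxima of Corollary 1.

## A Deferred Proofs

### A.1 Proof of Lemma 1

Let $B'$ be a large constant multiple of $B$. To buy $\phi$, round the coefficients of $\phi/b$ to multiples of $2^{-B'}$ and call $\mathbf{add}$ once per knot. At all times, $\|f-\theta/b\|_\infty\le(d+1)2^{B-B'}$.

Put $\Lambda(t)=\log\sum_xe^{\theta(x)/b+t\phi(x)}$. The knots of $\phi$ cut $\Omega$ into at most $m+1$ blocks, and $t\phi$ is a polynomial on each. One $\mathbf{sum}$ query per block, with rounded coefficients, gives $\Lambda(t)$ to within $2^{O(B)-B'}$.

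The cost is $b(\Lambda(1/b)-\Lambda(0))$, and the price is $\Lambda'(0)$. Since $\Lambda''$ is a variance of $\phi$, we have $0\le\Lambda''\le\|\phi\|_\infty^2\le2^{O(B)}$. So $(\Lambda(t)-\Lambda(0))/t$ is within $2^{-B-1}$ of the price for a suitable $t=2^{-O(B)}$. Choosing $B'$ after $t$ gives the required accuracy. The same proof works for any efficiently computable $b\in[2^{-O(B)},2^{O(B)}]$. ∎

### A.2 Proof of Lemma 2

Translate so that $\bar t=0$. For $|v|\le1/2$, consider the Lagrange weights $L_j(v)=\prod_{i\ne j}(v-i)/(j-i)$ on the nodes $-M,\dots,M$. The denominator has absolute value $(M+j)!(M-j)!\ge(M!)^2$. The numerator is largest in absolute value when the omitted factor is the smallest one, namely $v$. It is then $\prod_{i=1}^M(i^2-v^2)\le(M!)^2$. Hence $\sum_j|L_j(v)|\le2M+1$.

Fix all but one coordinate at values in $[-M,M]$. As a function of the remaining coordinate $\zeta$, the sum $Z$ is entire, and its modulus is at most its value at $\operatorname{Re}\zeta$. It is therefore at most $e^{4d}Z(t)$ in modulus on every disc of radius $2M$ centered in $[-M,M]$. By the Lagrange remainder formula and Cauchy's estimate, interpolation in this coordinate has error at most
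$$e^{4d}Z(t)\,\frac{(M!)^2}{(2M)^{2M+1}}\le e^{4d}4^{-M}Z(t).$$

Interpolating one coordinate at a time and telescoping, we find that the tensor-product formula has relative error at most $d(2M+1)^{d-1}e^{4d}4^{-M}$. Each given value of $Z$ has error at most $2\delta e^{4d}Z(t)$, which adds relative error at most $2\delta e^{4d}(2M+1)^d$. The total is $O(M^d\delta)$.

After dividing by the value at $\bar t$, we can evaluate the formula with $O(M)$-bit arithmetic. Prefix and suffix products give the weights in $O(M)$ operations. Taking logarithms proves the claim when $c_1$ is large enough. ∎

### A.3 Proof of Lemma 3

We can estimate $D$ to within $1/4$, and $|D(0)|\le2^{O(B)}$. By (4), $O(B)$ bisection steps find consecutive integers at which the estimates lie on opposite sides of $-M-1$. The smaller one, $t_0$, satisfies $-M-3\le D(t_0)\le-M$. In the same way we find an integer $t_+$ with $M\le D(t_+)\le M+3$.

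Given $t_i<t_+$, start with $w=1/4$, and double $w$ while the estimate of $D(t_i+4w)-D(t_i-4w)$ is at most $1$. Let $w_i$ be the final value and put $t_{i+1}=t_i+w_i$. Stop at the first $t_s\ge t_+$. Then property 1 holds, and
$$D(t_i+2w_i)-D(t_i-2w_i)\le\tfrac32,\qquad D(t_i+4w_i)-D(t_i-4w_i)\ge\tfrac12.\tag{8}$$
The first inequality follows from the last successful test, or from (4) if $w_i=1/4$. With (4), it shows that $w_i\le N$, so at most $K+3$ step lengths occur. Since $G_l$ and $G_r$ are monotone in opposite directions, it also shows that each varies by at most $3/2$ on $[t_i-2w_i,t_i+2w_i]$. This gives property 2.

It remains to count the steps. By (8), on $[t_i-4w_i,t_i+4w_i]$ either $G_r$ rises by at least $1/4$ or $G_l$ falls by at least $1/4$. Call the step a *right* or a *left* step accordingly, and fix a length $w$.

- If the first right step of length $w$ starts at $t^*$, convexity gives $G_r'\ge1/(32w)$ on $[t^*+4w,\infty)$. So all but the first four right steps of length $w$ increase $D$ by at least $1/32$.
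- If the last left step of length $w$ starts at $t^*$, convexity gives $G_l'\le-1/(32w)$ on $(-\infty,t^*-4w]$. So all but the last five left steps of length $w$ increase $D$ by at least $1/32$.

All steps except the final one lie in $[t_0,t_+]$, where $D$ increases by at most $2M+6$. Hence
$$s\le32(2M+6)+9(K+3)+1=O(M).$$
Each step uses $O(K)$ evaluations. ∎

### A.4 Proof of Theorem 2

We count parameters, as in the Motzkin–Belaga bound for evaluating a polynomial after preprocessing (see [12]).

Put $x_i=(N-1-n+i)/N$ for $0\le i\le n$. The calls with strikes $x_0,\dots,x_{n-1}$ form a triangular basis of the functions supported on $\{x_1,\dots,x_n\}$. So $n$ purchases can make $w=(e^{\theta(x_i)/b})_{i=1}^n$ any point of $(0,\infty)^n$. The cost of $s$ calls with strike $x_0$ is then
$$b\log\frac{P_w(e^{s/(bN)})}{P_w(1)},\qquad P_w(z)=N-n+\sum_{i=1}^nw_iz^i.$$

Suppose that every such query takes at most $T$ operations, with $T\ge1$. Its answer is the output of a straight-line program of length at most $T$, applied to the query and to at most $2T$ stored numbers or constants. For fixed $w$, there are finitely many choices of the program and of these numbers. So one choice gives the correct answer for $n+1$ distinct integers $s_0,\dots,s_n$.

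By polynomial interpolation, these answers determine the coefficients of $P_w/P_w(1)$ smoothly. The ratios of the coefficients to the constant term then determine $w$. Thus $w$ lies in the image of a smooth map from an open subset of $\mathbb R^{2T}$. This map depends only on the program and on $s_0,\dots,s_n$, so countably many such images cover $(0,\infty)^n$. If $2T<n$, each image has measure zero, which is impossible. ∎

### A.5 Proofs of Lemmas 4 and 5

*Lemma 4.* We can split $W$ into at most $2^d$ blocks on which $p$ is monotone. Indeed, by induction on the degree we can do this for $p(x+1/N)-p(x)$, and binary search then splits each block at its change of sign.

The endpoints of these blocks give $P=\max_Wp$ exactly. Further binary searches find the sub-blocks on which $p\ge P-3M$. On them, replace $e^{p-P}$ by a Taylor polynomial in $p-P$ of degree $O(M)$ with error at most $e^{-3M}$. Elsewhere, replace it by zero. The formulas for sums of powers of integers evaluate the resulting sum exactly in time $B^{O(1)}$. The total error is at most $Ne^{-3M}\le\tau/4$, while $\sum_We^{p-P}\ge1$. ∎

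*Lemma 5.* Put $\omega_i(x)=\prod_{l\ne i}(x-c_l')$ and $\ell_i=\omega_i/\omega_i(c_i')$, so that $a_i=|\omega_i(c_i')|$. Lagrange interpolation gives
$$r(x)-r(c_j')=r(c_j')\bigl(\ell_j(x)-1\bigr)+\sum_{i\ne j}r(c_i')\,\ell_i(x).$$
By separation, $|x-c_j'|\le\eta|c_j'-c_l'|$ for all $l\ne j$. Hence $|\ell_j(x)-1|\le(1+\eta)^d-1<0.07$. For $i\ne j$,
$$|r(c_i')\ell_i(x)|\le\|r\|\,|\omega_i(x)|=\|r\|\,|\omega_j(x)|\,\frac{|x-c_j'|}{|x-c_i'|}\le1.07\,a_j\|r\|\,\frac{\eta}{1-\eta}.$$
Since $d\eta/(1-\eta)\le1/15$, the total is at most $(0.07+1.07/15)\,a_j\|r\|\le a_j\|r\|/4$. ∎

### A.6 Proofs of Lemmas 6 and 7

*Lemma 6.* Start with $q=0$. In each round, estimate every $\Phi_i(q)$, let $r$ be the polynomial that takes these estimated values at the centers, and replace $q$ by $q-r$.

Put $E(q)=\max_i|\Phi_i(q)|/a_i$. The estimate of $\Phi_i(q)$ has error at most $N^{-d}/4\le a_i/4$, so $\|r\|\le E(q)+1/4$. By Lemma 5,
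$$|\Phi_j(q-r)|\le|\Phi_j(q)-r(c_j')|+a_j\|r\|/4.$$
Therefore $E(q-r)\le E(q)/4+5/16$. Since $E(0)\le2^{O(B)}$, after $O(B)$ rounds we have $E(q)\le1$. Then $|\Phi_i(q)|\le a_i\le1$ for all $i$.

Throughout, $q$ is a combination of the fixed polynomials $\ell_i$, with coefficients that are sums of $O(B)$ fixed-point estimates of magnitude $2^{O(B)}$. This bounds its bit length. ∎

*Lemma 7.* Choose an ordered pair $i\ne j$ that maximizes
$$\rho=\frac{r(c_i')-r(c_j')}{a_i+a_j}.$$
Then $\rho\ge0$. Put $\mu=r(c_j')+\rho a_j=r(c_i')-\rho a_i$. For every $l$, maximality gives
$$r(c_l')-r(c_j')\le\rho(a_l+a_j),\qquad r(c_i')-r(c_l')\le\rho(a_i+a_l).$$
These inequalities say that $|r(c_l')-\mu|\le\rho a_l$. Hence $\|r-\mu\|\le\rho$.

Put $v=\rho a_j/4$ and apply Lemma 5 to $r-\mu$. On $W_i$ we get $r\ge\mu+\tfrac34\rho a_i\ge\mu$. On the convex hull of $W_j$ we get $|r-r(c_j')|\le v$, and so $r\le\mu-3v$.

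If $v\le M$, statement (b) holds. Otherwise, because $q$ is a bridge,
$$\Phi_j(p)\le1+\mu-3v\le\Phi_i(p)+2-3M\le F_z(p)+2-3M,$$
which is statement (a). ∎

### A.7 Proof of Corollary 2

We may assume that $B$ exceeds any given constant. Choose $d$ with $\xi(d+1)/2\ge6$. Cut each payoff into $O(2^{\xi B/2})$ smooth pieces of length at most $2^{-\xi B/2}$. On each piece, use the Taylor polynomial of degree $d$, with coefficients rounded to $O(B)$ bits. On $\Omega$, this defines a spline with uniform error $O(2^{-6B})$.

After $2^B$ trades in quantities of at most $2^B$, the error is $O(2^{-4B})$ in $\theta$ and $O(2^{-3B})$ in $\theta/b$. Costs therefore change by $O(2^{-4B})$, and prices of payoffs of size $O(2^B)$ change by $O(2^{-2B})$. Theorem 3, at precision $O(B)$, gives time $2^{\xi B/2+O(\sqrt B)}B^{O(1)}=O(2^{\xi B})$. ∎

### A.8 Proofs of Lemma 8 and Theorem 4

*Lemma 8.* We use the following result [17, Theorem 5.1]. Suppose that $\psi$ is analytic in the strip $|\operatorname{Im}t|<a$ and tends to zero uniformly at infinity there. Suppose also that $|\psi|$ has integral at most $S$ along every horizontal line in the strip. Then, for every $h>0$,
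$$\Bigl|h\sum_{j\in\mathbb Z}\psi(jh)-\int_{\mathbb R}\psi\Bigr|\le\frac{2S}{e^{2\pi a/h}-1}.$$

Take $\psi(t)=\exp(st-we^t)$, whose integral is $\Gamma(s)w^{-s}$. The hypotheses hold with $a=\pi/3$ and $S=2^s\Gamma(s)w^{-s}$. So a suitable $h=\Theta(1/R)$ gives relative error at most $2^{-R-1}$.

Let $L$ be a large constant multiple of $R$. For $w\in[2^{-R},2^R]$, we have $\psi(t)\le e^{st}$ when $t<-L$, and $\psi(t)\le e^{-t}$ when $t>L$. Since $w^{-s}\ge2^{-sR}$, dropping the terms with $|jh|>L$ adds relative error at most $2^{-R-1}$. The remaining terms give $\lambda_j=e^{jh}$ and $\nu_j=he^{sjh}/\Gamma(s)$. ∎

*Theorem 4.* Put $\theta^*=\max\theta$, which we know exactly by Corollary 1. Let $Y(x)=\theta^*-\theta(x)$. Each $Y(x)$ is either zero or in $[\Delta,2^{O(B)}]$. Define
$$\Psi(v)=\frac1N\sum_xu\bigl(v+Y(x)\bigr).$$
Then $C(\theta)=\theta^*+g$, where $\Psi(g)=u(b)$ and $0<g\le b$. On $(0,b]$ we have $\Psi'\ge\kappa$ for an explicit $\kappa=2^{-O(B)}$. We first choose $\zeta=2^{-O(B)}$ sufficiently small, and then $R=O(B)$ sufficiently large.

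*Buying.* We maintain a log-sum structure of precision $O(B)$ for each function $\lambda_j\theta$. Here $\lambda_j$ ranges over the $O(B^2)$ exponents of Lemma 8 for $s=\gamma$ and, when $\gamma>1$, for $s=\gamma-1$. Coefficients are rounded as in Lemma 1. A purchase updates these structures and that of Corollary 1.

*Evaluating $\Psi$.* Let $v\in[\zeta,b]$, so that every $v+Y(x)$ lies in $[2^{-R},2^R]$. The structures give
$$S_j(v)=\sum_xe^{-\lambda_j(v+Y(x))}=e^{-\lambda_j(v+\theta^*)}\sum_xe^{\lambda_j\theta(x)}$$
to any prescribed relative accuracy $2^{-O(B)}$. If $\gamma>1$, Lemma 8 with $s=\gamma-1$ expresses $\Psi(v)$ through the $S_j(v)$ with error at most $2^{-R}\zeta^{1-\gamma}$. If $\gamma=1$, integrating Lemma 8 from $1$ to $w$ gives
$$\Bigl|\log w-\sum_j\frac{\nu_j}{\lambda_j}\bigl(e^{-\lambda_j}-e^{-\lambda_jw}\bigr)\Bigr|\le R\,2^{-R},$$
which again expresses $\Psi(v)$ through the $S_j(v)$. In both cases the coefficients are at most $2^{O(R)}$ and $S_j(v)\le N$. So we can evaluate $\Psi(v)-u(b)$ to within $\kappa\zeta$.

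*Costs.* Bisect $[\zeta,b]$ according to the sign of this estimate. The root $g$ always stays within $\zeta$ of the current interval, even if $g<\zeta$. After $O(B)$ steps we have $v\in[\zeta,b]$ with $|v-g|\le2\zeta$, and hence $C(\theta)$ to within $2\zeta$. Passing the scaled pieces of $\phi$ as query polynomials, we compute $C(\theta+\phi)$ in the same way, without changing the state.

*Prices.* The price distribution is proportional to $Q_x(g)$, where
$$Q_x(v)=\Bigl(\frac{v}{v+Y(x)}\Bigr)^{\gamma}.$$
If $Y(x)=0$, then $Q_x\equiv1$. Otherwise $0\le Q_x'\le\gamma/\Delta$. The weights sum to at least one, so replacing $g$ by $v$ changes the price of $\phi$ by $O(N\|\phi\|_\infty\zeta/\Delta)$. This is at most $2^{-B}/3$ by the choice of $\zeta$.

Next, replace $(v+Y(x))^{-\gamma}$ by its exponential sum. Every weight changes by a factor in $[1-2^{-R},1+2^{-R}]$, so the price changes by $O(2^{-R}\|\phi\|_\infty)\le2^{-B}/3$. The resulting price is the average of the LMSR prices at liquidities $1/\lambda_j$, with positive weights proportional to $\nu_jS_j(v)$. We compute it to within $2^{-B}/3$ by Lemma 1.

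Each market operation uses $mB^{O(1)}$ operations of log-sum structures, so Theorems 1 and 3 give the time bound. The loss bound and the absence of arbitrage were established in Section 2. ∎
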